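\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Stochastic nonlinear Schr\"odinger equations\\[1mm] with rough noise, up to the energy-critical exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
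\end{center}

\begin{quote}
{\small{\bf Abstract.} We prove that nonlinear Schr\"odinger equations with linear multiplicative noise are globally well posed in $H^1(\R^d)$, $d\ge1$, for every defocusing power up to and including the energy-critical one, and for every mass-subcritical focusing power. The noise may be infinite dimensional and non-conservative, and it need not decay. Its gradient only has to be uniformly locally in $L^{\max\{2,d-1\}}$. For $d\le3$, and for spatially homogeneous noise in all dimensions, this regularity is also necessary. Solutions depend continuously on the data in probability, and an example shows that pathwise continuity can fail once the noise does not decay. The main tool is a Morawetz action, built from the noise, which absorbs the It\^o correction of the energy.}
\end{quote}

\section{Introduction and main results}

We study the equation
\begin{equation}\label{eq}
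idX=\Delta X\,dt+\lambda|X|^{\alpha-1}X\,dt-i\mu X\,dt+iX\,dW,\qquad X(0)=x,
\end{equation}
on $(0,T)\times\R^d$, where $\lambda=\pm1$ and
\begin{equation}\label{W}
W(t,\xi)=\sum_{j\ge1}\phi_j(\xi)\beta_j(t),\qquad \phi_j=\mu_je_j,\qquad \mu=\frac12\sum_{j\ge1}|\phi_j|^2 .
\end{equation}
The $\mu_j$ are complex numbers and the $e_j$ are real functions. The $\beta_j$ are independent real Brownian motions with respect to a filtration $(\mathscr F_t)$ satisfying the usual conditions. The noise is called conservative if $\re\phi_j=0$ for all $j$. The general case arises in quantum measurement \cite{BG09}. Throughout, $1<\alpha<\infty$ and $(d-2)\alpha\le d+2$.

Without noise, \eqref{eq} is globally well posed in $H^1$ if
\begin{equation}\label{range}
\lambda=-1,\qquad\text{or}\qquad \lambda=1\ \text{ and }\ \alpha<1+\tfrac4d ,
\end{equation}
and some solutions blow up otherwise. See \cite{K87,C03}, and \cite{CKSTT08,RV07,V07} for the energy-critical power $\alpha=1+\frac4{d-2}$.

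With conservative noise, de Bouard and Debussche \cite{BD03} covered part of the subcritical range. Barbu, R\"ockner and Zhang \cite{BRZ16} covered all energy-subcritical cases of \eqref{range}. They assume that there are finitely many $e_j$, which are smooth and decay faster than $|\xi|^{-2}$ together with three derivatives. Zhang \cite{Z23} reached the defocusing energy-critical power for smooth coefficients whose derivatives decay at this rate. (In the preprint version of \cite{Z23}, the dimensions $d>6$ require an assumed bound on the energy.)

Rougher noise has been treated recently. Sauerbrey and van Winden \cite{SW26} allow $(\phi_j)\in L^\infty(\R^d;\ell^2)$ with gradient in $L^\nu(\R^d;\ell^2)$, where $\nu\ge\max\{2,d\}$, and $\nu>2$ if $d=2$. They obtain local solutions for energy-subcritical powers, also for nonlinear noise, and global ones when the noise is conservative. They leave the critical power open. For that power, Millet and Roudenko \cite{MR26} give a local theory in dimensions $3,4,5$. Liu, Xu, Yang and Zhang \cite{LXYZ26} give a global theory in dimension $3$ for conservative jump noise with bounded Lipschitz coefficients.

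The aim of this paper is to cover all of \eqref{range} with less regularity than in these works, and to determine how much regularity is really needed. Set
$$
|\phi|^2=\sum_j|\phi_j|^2,\qquad f^2=\sum_j(\re\phi_j)^2,\qquad \rho^2=\sum_j|\na\phi_j|^2,\qquad r=\max\{2,d-1\}.
$$
The first assumption below is a standing one. It gives the equation a meaning.

\begin{enumerate}
\item[\bf (A0).] $|\phi|\in L^{s_0}+L^\infty$ for some $s_0$ with $\max\{2,d\}<s_0<\infty$.
\item[\bf (A1).] $\phi_j\in H^1_{loc}$ for all $j$, and $\displaystyle\sup_{y\in\R^d}\int_{|\xi-y|<1}\rho^r\,d\xi<\infty$. If $d\ge4$, also $f\in L^\infty$.
\end{enumerate}

Both hold for the noises of \cite{BRZ16}, and for the conservative noises of \cite{SW26}. If $d\le3$, they hold whenever $\sum_j|\phi_j|_{H^1}^2<\infty$, that is, whenever $W$ is an $H^1$-valued Wiener process.

\begin{definition}\label{def}
Assume (A0) and let $x\in H^1$. A strong solution $(X,\tau)$ of \eqref{eq} consists of a stopping time $\tau\le T$ and a continuous adapted $H^1$-valued process $X$ such that a.s., in $H^{-1}$,
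$$
X(t)=x-\int_0^t\big(i\Delta X+i\lambda|X|^{\alpha-1}X+\mu X\big)ds+\sum_j\int_0^t\phi_jX\,d\beta_j,\qquad t\le\tau .
$$
Uniqueness means that any two strong solutions agree a.s.\ on their common time interval.
\end{definition}

No space-time integrability is required in this definition, so the uniqueness below is unconditional. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$, and assume (A0), (A1) and \eqref{range}. For every $x\in H^1$ and $0<T<\infty$, equation \eqref{eq} has a unique strong solution $(X,T)$. For every Strichartz pair $(p_1,q_1)$,
\begin{equation}\label{class}
X\in C([0,T];H^1)\cap L^{q_1}(0,T;W^{1,p_1})\quad\text{a.s.}
\end{equation}
If $x_n\to x$ in $H^1$, the corresponding solutions converge to $X$ in this space in probability. If $f$ is bounded, then moreover
\begin{equation}\label{mom}
X\in L^2(\Omega;C([0,T];H^1))\cap L^{\alpha+1}(\Omega;C([0,T];L^{\alpha+1})).
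\end{equation}
\end{theorem}

The next theorem is a converse.

\begin{theorem}\label{nec}
Assume (A0).

(i) Let $d\le3$. Suppose that a strong solution $(X,T)$ exists for all small $x\in H^1$, and that $\sup_{t\le T}|X(t)|_{H^1}\to0$ in probability as $x\to0$ in $H^1$. Then (A1) holds.

(ii) Let $d\ge1$, and suppose that $\sum_j\phi_j(\xi)\overline{\phi_j(y)}=\int e^{i(\xi-y)\cdot\zeta}\,\pi(d\zeta)$ for a finite measure $\pi\ge0$. If $\int|\zeta|^2\pi(d\zeta)<\infty$, then (A1) holds. Otherwise every strong solution with $x\ne0$ has $\tau=0$ a.s.
\end{theorem}

Thus, for $d\le3$ and under (A0) and \eqref{range}, equation \eqref{eq} is globally well posed in $H^1$ \emph{if and only if} $\na\phi$ is uniformly locally square integrable.

For the decaying noises of \cite{BRZ16}, the solution is a.s.\ a continuous function of $x$. This part of their theorem does not survive the removal of decay, even for two smooth coefficients.

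\begin{theorem}\label{noflow}
Let $W=\beta_1\cos\xi_1+\beta_2\sin\xi_1$, assume \eqref{range}, and let $T>0$. There is a deterministic sequence $x_n\to0$ in $H^1$ whose solutions satisfy $\limsup_n|X(T,x_n)|_{H^1}=\infty$ a.s.
\end{theorem}

\begin{remark}
{\rm We do not claim that (A0) is necessary. For $d\ge4$ and non-homogeneous noise, we do not know the optimal exponent in (A1). The exponent $d-1$ lies below the value $d$ reached in \cite{SW26}, but there is a gap to the exponent $d/2$ suggested by the local theory (Remark \ref{d2}).}
\end{remark}

The difficulty is that It\^o's formula adds the term $\frac12\int\rho^2|X|^2d\xi$ to the drift of the energy. For $d\ge2$, the energy does not control this term under (A1). We add to the energy a Morawetz action, of the type used by Lin and Strauss \cite{LS78}, whose weight is built from $\rho^r$. The dissipation of this action absorbs the bad term.

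The other ingredients adapt known ideas. The local theory uses stochastic Strichartz estimates \cite{BM14,H18}, Kato's contraction in a weaker norm \cite{K87}, and a cutoff acting at each fixed time, as in \cite{SW26}. We apply the cutoff only to the large values of the solution, in the spirit of the uniqueness argument in \cite[Section 16]{CKSTT08}. This lets it work at the critical power. Critical solutions are continued by comparison with the deterministic equation, as in \cite{FX21,OO20,Z23,LXYZ26}.

Section \ref{s2} contains the local theory and Section \ref{s3} the energy bound. Theorem \ref{main} is proved in Section \ref{s4}, and Theorems \ref{nec} and \ref{noflow} in Section \ref{s5}. The It\^o formulae are justified in Section \ref{s6}, and three technical lemmas are proved in the Appendix.

\medskip
\noindent{\bf Notations.} We write $p=\alpha+1$, $g(z)=|z|^{\alpha-1}z$, $U(t)=e^{-it\Delta}$ and $|\cdot|_2=|\cdot|_{L^2}$. Sequences such as $\phi u=(\phi_ju)$ are measured pointwise in $\ell^2$. $B(y,\ell)$ is a ball, and $J_\ve$ is convolution with a standard mollifier.

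A Strichartz pair $(p_1,q_1)$ satisfies $2\le p_1<\infty$, $2\le q_1\le\infty$ and $\frac2{q_1}+\frac d{p_1}=\frac d2$. We fix one such pair $(p_0,q_0)$. It is $(\frac{2d}{d-2},2)$ if $d\ge3$. If $d\le2$, it is any pair with $p_0\ge\max\{4,p,\frac{2s_0}{s_0-2}\}$. For an interval $I\subset[0,T]$, let
$$
S^0(I)=L^\infty(I;L^2)\cap L^{q_0}(I;L^{p_0}),\qquad N^0(I)=L^1(I;L^2)+L^{q_0'}(I;L^{p_0'}).
$$
The spaces $S^1$ and $N^1$ consist of the functions lying in $S^0$, respectively $N^0$, together with their gradient. For Strichartz pairs with $p_1\le p_0$, we have $S^0\subset L^{q_1}L^{p_1}$ and $L^{q_1'}L^{p_1'}\subset N^0$. Constants $c,C>0$ may depend on $d,\alpha,p_0,\phi$ and $T$.

\section{Local results}\label{s2}

For $K\in\mathbb N$ put
$$
n_K(u)=\big|(|u|-K)_+\big|_{L^p}.
$$
This functional is $1$-Lipschitz on $L^p$. As $K\to\infty$ it decreases to $0$, uniformly on compact subsets of $L^p$. Also put
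$$
[u]_I=\big\|\rho|u|+|\phi|(|u|+|\na u|)\big\|_{L^2(I;L^2)} .
$$

\begin{theorem}\label{local}
Assume (A0) and (A1), and let $\lambda=\pm1$, $x\in H^1$. Uniqueness holds for \eqref{eq}. There are stopping times $\tau_K\uparrow\tau^*\le T$ and a process $X$ on $\cI=\bigcup_K[0,\tau_K]$ such that each $(X(\cdot\wedge\tau_K),\tau_K)$ is a strong solution, and
$$
\E\big(\|X\|_{S^1(0,\tau_K)}^2+[X]^2_{(0,\tau_K)}\big)<\infty .
$$
Almost surely, if $\sup_{t\in\cI}n_K(X(t))\to0$ as $K\to\infty$, then $\tau_K=T$ for large $K$.
\end{theorem}

We begin with linear estimates. Let $\kappa=\frac12(1-\frac d{s_0})$. H\"older's inequality and (A0) give
\begin{equation}\label{phi}
\|\,|\phi|u\|_{L^2(I;L^2)}\le C|I|^\kappa\|u\|_{S^0(I)},\qquad \|\,|\phi|w\|_{N^0(I)}\le C|I|^\kappa\|w\|_{L^2(I;L^2)} .
\end{equation}
Since $2\mu u=\sum_j\overline{\phi_j}(\phi_ju)$, the product rule then gives
\begin{equation}\label{br}
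\|\phi u\|_{L^2(I;H^1)}+\|\mu u\|_{N^1(I)}\le C[u]_I,\qquad [u]_I\le\|\rho u\|_{L^2(I;L^2)}+C|I|^\kappa\|u\|_{S^1(I)} .
\end{equation}

Let $I=[t_0,t_1]$. Let $u_0$ be $\mathscr F_{t_0}$-measurable, and let $F$ and $G=(G_j)$ be progressively measurable. We call $(u_0,F,G)$ the \emph{data} of
\begin{equation}\label{lin}
u(t)=U(t-t_0)u_0+\int_{t_0}^tU(t-s)F\,ds+\sum_j\int_{t_0}^tU(t-s)G_j\,d\beta_j .
\end{equation}
Their size is measured by
$$
A_k^2=\E\big(|u_0|_{H^k}^2+\|F\|_{N^k(I)}^2+\|G\|^2_{L^2(I;H^k)}\big),\qquad k=0,1 .
$$
As usual, the equation in Definition \ref{def} is equivalent to \eqref{lin} with $F=-i\lambda g(X)-\mu X$ and $G=\phi X$. Estimates up to a stopping time are obtained by cutting off $F$ and $G$ at that time.

\begin{lemma}\label{stri}
If $A_k<\infty$, then $u\in C(I;H^k)$ a.s.\ and $\|u\|_{L^2(\Omega;S^k(I))}\le CA_k$.
\end{lemma}
(See the Appendix for the proof.)

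\medskip
For a real Lipschitz function $a$, the Morawetz action and its derivative are
$$
M_a(u)=2\im\int\bar u\,\na a\cdot\na u\,d\xi,\qquad M_a'(u)w=2\im\int\na a\cdot(\bar w\na u+\bar u\na w)\,d\xi .
$$
For $a\in C_b^\infty$ we also set
$$
Q_a(u)=\int\Big(4\sum_{k,l}\partial_k\partial_la\;\partial_ku\,\partial_l\bar u-(\Delta^2a)|u|^2\Big)d\xi .
$$

\begin{lemma}\label{mor}
If $a\in C_b^\infty$ and $A_1<\infty$, then the process \eqref{lin} satisfies
$$
dM_a(u)=\Big(-Q_a(u)+M_a'(u)F+\sum_jM_a(G_j)\Big)dt+\sum_jM_a'(u)G_j\,d\beta_j .
$$
\end{lemma}
(See Section \ref{s6} for the proof.)

\medskip
The next lemma provides the weights. Let $c_p=2(p-2)/p$. On the unit ball, let $\Gamma(\xi)=|\xi|^{-1}$ if $d\ge3$, and $\Gamma(\xi)=\log(1/|\xi|)$ if $d=2$. Let $\Gamma=0$ outside the unit ball, and $\Gamma\equiv0$ if $d=1$.

\begin{lemma}\label{weight}
There are a compactly supported Lipschitz function $\Psi$ and an exponent $m\ge2$ with the following property. Let $0\le\nu\in C_b^\infty$ satisfy $\sup_y\int_{B(y,1)}\nu\le L$, where $L\ge1$, and put $a=\Psi*\nu$. Then $|\na a|\le CL$, and for all $u\in H^1$,
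\begin{align}
&Q_a(u)\ge c\int\nu^{2/r}|u|^2d\xi-CL|u|_{H^1}^2,\label{w1}\\
&\Delta a\ge c\,\Gamma*\nu-CL.\label{w2}
\end{align}
If $\alpha<1+\frac4d$, then also
\begin{equation}\label{w3}
c_p\int\Delta a\,|u|^pd\xi\le\tfrac12Q_a(u)+CL\big(|u|_{H^1}^2+|u|_{L^p}^p+|u|_2^m\big).
\end{equation}
\end{lemma}
(See the Appendix for the proof.)

\begin{lemma}\label{smooth}
Assume (A0) and (A1). If $A_1<\infty$, then the process \eqref{lin} satisfies
$$
\|[u]_I\|_{L^2(\Omega)}\le C(A_0A_1)^{1/2}+C|I|^\kappa A_1 .
$$
\end{lemma}

\pf{Proof} Apply Lemma \ref{mor} with $a=\Psi*J_\ve(\rho^r)$. Its gradient is bounded uniformly in $\ve$. Therefore $|M_a(w)|\le C|w|_2|\na w|_2$, and
$$
\int_I|M_a'(u)F|\,dt\le C\big(\|F\|_{N^0}\|u\|_{S^1}+\|F\|_{N^1}\|u\|_{S^0}\big).
$$
The stochastic integral is a martingale, because the square root of its bracket is at most $C\|u\|_{S^1}\|G\|_{L^2(I;H^1)}\in L^1(\Omega)$. Taking expectations and using Lemma \ref{stri}, we get $\E\int_IQ_a(u)\,dt\le CA_0A_1$. By \eqref{w1} and Fatou's lemma as $\ve\to0$,
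$$
\E\|\rho u\|_{L^2(I;L^2)}^2\le CA_0A_1+C|I|A_1^2 .
$$
Now use \eqref{br}. \eop

We turn to the nonlinearity. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $g^\flat(z)=\chi(|z|/K)g(z)$ and $g^\sharp=g-g^\flat$. For $\eta>0$ define
$$
g_K(u)=g^\flat(u)+\chi(n_K(u)/\eta)\,g^\sharp(u),\qquad \Theta_K(u)=Dg^\flat(u)+\chi(n_K(u)/\eta)\,Dg^\sharp(u),
$$
where $D$ is the real derivative on $\mathbb C$. Then $\na g_K(u)=\Theta_K(u)\na u$, and $g_K(u)=g(u)$ whenever $n_K(u)\le2\eta$.

\begin{lemma}\label{trunc}
With $C$ independent of $K$ and $\eta$,
\begin{align*}
\|g_K(u)-g_K(v)\|_{N^0(I)}&\le(C_K|I|+C\eta^{\alpha-1})\|u-v\|_{S^0(I)},\\
\|\Theta_K(u)w\|_{N^0(I)}&\le(C_K|I|+C\eta^{\alpha-1})\|w\|_{S^0(I)} .
\end{align*}
\end{lemma}

\pf{Proof} The derivative of $g^\flat$ is bounded, so we estimate this part in $L^1(I;L^2)$. On the support of $g^\sharp$ we have $|z|\le2(|z|-K)_+$. Hence
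$$
|g^\sharp(z)|\le C(|z|-K)_+^\alpha,\qquad|Dg^\sharp(z)|\le C(|z|-K)_+^{\alpha-1}.
$$
Write $\chi_u=\chi(n_K(u)/\eta)$, and suppose that $n_K(u)\le n_K(v)$. We split
$$
\chi_ug^\sharp(u)-\chi_vg^\sharp(v)=(\chi_u-\chi_v)g^\sharp(u)+\chi_v\big(g^\sharp(u)-g^\sharp(v)\big).
$$
The first term vanishes unless $n_K(u)\le3\eta$, and the second vanishes unless $n_K(v)\le3\eta$. By H\"older's inequality, each has $L^{p'}$ norm at most $C\eta^{\alpha-1}|u-v|_{L^p}$. Likewise $|\chi_uDg^\sharp(u)|_{L^{p/(p-2)}}\le C\eta^{\alpha-1}$. The Strichartz pair $(p,q)$ has $q'\le q$, so integration in time gives both claims. \eop

Below, $\epsilon$ denotes any quantity of the form $C_K|I|+C|I|^\kappa+C\eta^{\alpha-1}$. Such factors are absorbed in finitely many places, always against constants independent of $K$ and $\eta$. We fix $\eta$ small once and for all, and then $T_K>0$, so that all these absorptions are valid when $|I|\le T_K$.

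\begin{proposition}\label{glob}
Assume (A0) and (A1). Equation \eqref{eq}, with $g_K$ in place of $g$, has a solution $X_K$ in $L^2(\Omega;C([0,T];H^1)\cap S^1(0,T))$ with $\E[X_K]_{(0,T)}^2<\infty$. The map from $x\in H^1$ to $X_K$ in this space is continuous.
\end{proposition}

\pf{Proof} It suffices to work on an interval $I$ with $|I|\le T_K$, allowing $x\in L^2(\Omega;H^1)$, and then to iterate. Let $\Phi(u)$ be the process \eqref{lin} with data $(x,-i\lambda g_K(u)-\mu u,\phi u)$. By \eqref{phi} and Lemmas \ref{stri} and \ref{trunc}, $\Phi$ is a contraction on the adapted processes in $L^2(\Omega;C(I;L^2)\cap S^0(I))$. Its fixed point $X_K$ is Lipschitz in $x$ at this level.

Let $u_n=\Phi^n(0)$, and let $A^n_k$ be the sizes of the data of $u_n$. Using also \eqref{br} and Lemma \ref{smooth}, we find
$$
A_0^{n+1}\le\|x\|_{L^2(\Omega;L^2)}+\epsilon A_0^n,\qquad A_1^{n+1}\le\|x\|_{L^2(\Omega;H^1)}+\epsilon A_1^n+C(A_0^nA_1^n)^{1/2}.
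$$
The last term is at most $\frac14A_1^n+CA_0^n$, so both sequences are bounded. Hence $\|u_n\|_{S^1}$ and $\|\rho u_n\|_{L^2(I;L^2)}$ are bounded in $L^2(\Omega)$. These norms are lower semicontinuous under convergence in $S^0$, so by Fatou's lemma the same bounds hold for $X_K$. The data of $X_K=\Phi(X_K)$ therefore have $A_1<\infty$, and $X_K$ is continuous in $H^1$.

Now let $x_n\to x$, with solutions $X_K^n$. The data of $X^n_K-X_K$ satisfy $A_0\to0$ and
$$
A_1\le\|x_n-x\|_{L^2(\Omega;H^1)}+\epsilon A_1+C(A_0A_1)^{1/2}+C\big\|\big(\Theta_K(X_K^n)-\Theta_K(X_K)\big)\na X_K\big\|_{L^2(\Omega;N^0)} .
$$
Any subsequence has a further subsequence along which, for a.e.\ $(\omega,t)$, we have $X^n_K\to X_K$ in $L^p$ and a.e.\ in $\xi$. The function $Dg^\flat$ is bounded and continuous. The map $u\mapsto\chi_uDg^\sharp(u)$ is bounded and continuous from $L^p$ to $L^{p/(p-2)}$. So the last term tends to $0$ by dominated convergence, and $A_1\to0$. \eop

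\pf{Proof of Theorem \ref{local}} Take two strong solutions. Stop them at the end of their common interval, or earlier as soon as one of them has $|\cdot|_{H^1}\ge K$ or $n_K\ge\eta$. Up to that time both solve the truncated equation, and both lie in $L^2(\Omega;S^0)$ since $H^1\subset L^{p_0}$. The contraction estimate, applied on successive intervals of length $T_K$, shows that they agree. Each path has compact range in $H^1$, so for large $K$ the early stopping does not occur. This proves uniqueness.

Let $\tau_K=\inf\{t:n_K(X_K(t))\ge\eta\}\wedge T$. Then $(X_K,\tau_K)$ is a strong solution. By uniqueness and $n_{K+1}\le n_K$, we have $\tau_K\le\tau_{K+1}$ and $X_K=X_{K+1}$ on $[0,\tau_K]$. This defines $X$. Finally, $\tau_K<T$ implies $n_K(X(\tau_K))\ge\eta$, which gives the last assertion. \eop

\begin{remark}\label{d2}
{\rm Let $d\ge4$ and $\rho\in L^{s}+L^\infty$ with $s>d/2$. The H\"older and Sobolev inequalities give $\|\rho u\|_{L^2(I;L^2)}\le C|I|^{\kappa'}\|u\|_{S^1(I)}$ for some $\kappa'>0$. This can replace Lemma \ref{smooth}, so Theorem \ref{local} holds for such $\rho$ as well. It is the energy bound that requires $r=d-1$ in our proof.}
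\end{remark}

\section{A priori estimate of the energy}\label{s3}

In this section we assume (A0) and (A1), and $X$ is the process of Theorem \ref{local}. Let
$$
H(u)=\frac12|\na u|_2^2-\frac\lambda p|u|_{L^p}^p,\qquad\cE(u)=|u|_{H^1}^2+|u|_{L^p}^p .
$$

\begin{theorem}\label{ito}
On each interval $[0,\tau_K]$,
\begin{align}
d|X|_2^2&=2\sum_j\int\re\phi_j\,|X|^2d\xi\,d\beta_j,\label{mass}\\
dH(X)&=\Big(\frac12|\rho X|_2^2-\lambda\frac{p-2}2\int f^2|X|^pd\xi\Big)dt+\sum_jH'(X)(\phi_jX)\,d\beta_j,\label{en}\\
dM_a(X)&=\Big(-Q_a(X)+\lambda c_p\int\Delta a\,|X|^pd\xi\Big)dt+\sum_jM_a'(X)(\phi_jX)\,d\beta_j,\label{mo}
\end{align}
for every real $a\in C_b^\infty$.
\end{theorem}
(See Section \ref{s6} for the proof.)

\medskip
When $d=2,3$, the function $f$ may be unbounded. The second drift term in \eqref{en} is then handled by the following lemma, which is a variant of Maz'ya's capacitary inequality \cite{M11}.

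\begin{lemma}\label{cap}
There is a measure $\nu_f\ge0$ with $\sup_y\nu_f(B(y,1))<\infty$ such that $f^2\le C+\Gamma*\nu_f$ a.e.
\end{lemma}
(See the Appendix for the proof.)

\begin{theorem}\label{apriori}
Assume \eqref{range}. Then
\begin{equation}\label{bound}
\sup_{t\in\cI}\cE(X(t))+\int_0^{\tau^*}|\rho X|_2^2\,dt<\infty\quad\text{a.s.}
\end{equation}
If $f$ is bounded, then $\E\sup_{t\in\cI}\cE(X(t))<\infty$.
\end{theorem}

\pf{Proof} In this proof, constants may depend on $x$ but not on $K$. For $A\ge1$ put
$$
\nu_0=A(\rho^rd\xi+\nu_f),\qquad\nu_\ve=J_\ve\nu_0,\qquad a=\Psi*\nu_0,\qquad a_\ve=\Psi*\nu_\ve=J_\ve a .
$$
By Lemma \ref{weight}, the drift of $M_{a_\ve}(X)$ in \eqref{mo} is at most
$$
-c\int\nu_\ve^{2/r}|X|^2d\xi-c\,\mathbf 1_{\{\lambda=-1\}}\int(\Gamma*\nu_\ve)|X|^pd\xi+C_A\big(\cE(X)+|X|_2^m\big),
$$
where $c$ is independent of $A$ and $\ve$. Here we used \eqref{w1} and \eqref{w2} if $\lambda=-1$, and \eqref{w1} and \eqref{w3} if $\lambda=1$.

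Let $\ve\to0$. Almost everywhere, $\liminf\nu_\ve\ge A\rho^r$ and $\lim\Gamma*\nu_\ve\ge A(f^2-C)$, so Fatou's lemma applies to the two negative terms. Also $\na a_\ve\to\na a$ boundedly and a.e. Since $\phi X\in L^2(0,\tau_K;H^1)$, dominated convergence gives the convergence of $M_{a_\ve}(X(t))$, and of the stochastic integrals uniformly in probability.

Fix $A$ so that $cA^{2/r}\ge\frac32$ and $cA\ge\frac{p-2}2$, and add \eqref{en}. The term of \eqref{en} containing $f$ is absorbed if $\lambda=-1$, and it is nonpositive if $\lambda=1$. We obtain, for $t\le\tau_K$,
$$
(H+M_a)(X(t))+\int_0^t|\rho X|_2^2ds\le(H+M_a)(x)+C\int_0^t\big(\cE(X)+|X|_2^m\big)ds+\mathcal N(t),
$$
where $\mathcal N=\sum_j\int_0^\cdot(H'+M_a')(X)(\phi_jX)\,d\beta_j$.

We have $|M_a(u)|\le C|u|_2|\na u|_2$. In the focusing case, the Gagliardo--Nirenberg inequality also gives $|u|_{L^p}^p\le\frac18|\na u|_2^2+C(1+|u|_2^m)$, after increasing $m$ if necessary. So in both cases $(H+M_a)(u)\ge c\,\cE(u)-C(1+|u|_2^m)$. With $\Xi(t)=1+\sup_{s\le t}|X(s)|_2^m$, it follows that
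\begin{equation}\label{gron}
\cE(X(t))+\int_0^t|\rho X|_2^2ds\le C\,\Xi(t)+C\int_0^t\cE(X)\,ds+C\mathcal N(t).
\end{equation}

By \eqref{mass}, $|X(\cdot\wedge\tau_K)|_2^2$ is a nonnegative local martingale. The maximal inequality, which is uniform in $K$, shows that $\sup_\cI\Xi<\infty$ a.s. For large $L$ and $R$, let $\tau$ be the minimum of $\tau_K$, the time at which $\cE(X)$ reaches $L$, and the time at which $\Xi$ reaches $R$. Then $\mathcal N(\cdot\wedge\tau)$ is a martingale. Taking expectations in \eqref{gron} and using Gronwall's lemma, we get
\begin{equation}\label{exp}
\E\,\cE(X(\tau))+\E\int_0^\tau\big(\cE(X)+|\rho X|_2^2\big)ds\le CR ,
\end{equation}
with $C$ independent of $K$ and $L$. In particular,
$$
\PP\big(\sup\nolimits_\cI\cE(X)>L,\ \sup\nolimits_\cI\Xi<R\big)\le CR/L .
$$
Letting $K,L\to\infty$, and then $R\to\infty$, proves \eqref{bound}.

Now suppose that $f$ is bounded. By \eqref{mass}, $|X|_2^2$ is $|x|_2^2$ times a stochastic exponential with bounded integrand. Hence $\E\sup_\cI\Xi<\infty$. We may then omit the stopping at level $R$, and \eqref{exp} holds with a constant on the right. A direct computation gives
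$$
(H'+M_a')(X)(\phi_jX)=\int\re\phi_j\,\big(|\na X|^2-\lambda|X|^p+4\na a\cdot\im(\bar X\na X)\big)d\xi+R_j,
$$
where $R_j=\re\int X\na\phi_j\cdot\na\bar X\,d\xi+2\im\int\na a\cdot\na\phi_j\,|X|^2d\xi$. So $d\langle\mathcal N\rangle\le C\cE(X)(\cE(X)+|\rho X|_2^2)\,dt$. By \eqref{gron}, \eqref{exp} and the Burkholder--Davis--Gundy inequality,
$$
\E\sup_{t\le\tau}\cE(X)\le C+C\,\E\Big(\sup_{t\le\tau}\cE(X)\int_0^\tau\big(\cE(X)+|\rho X|_2^2\big)ds\Big)^{1/2}\le C+\frac12\E\sup_{t\le\tau}\cE(X).
$$
Absorb the last term and let $K,L\to\infty$. \eop

\section{Proof of Theorem \ref{main}}\label{s4}

The main point is to show that, a.s., $\tau_K=T$ for large $K$.

\medskip
\noindent{\bf Step 1: subcritical powers.} Suppose that $(d-2)\alpha<d+2$. Then $H^1\subset L^{\tilde p}$ for some $\tilde p>p$, and $n_K(u)^p\le K^{p-\tilde p}|u|_{L^{\tilde p}}^{\tilde p}$. The claim follows from \eqref{bound} and Theorem \ref{local}.

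\medskip
\noindent{\bf Step 2: a deterministic lemma at the critical power.} Let $d\ge3$, $\alpha=\frac{d+2}{d-2}$ and $\lambda=-1$. Put $V(I)=L^{\frac{2(d+2)}{d-2}}(I\times\R^d)$, so that $S^1(I)\subset V(I)$. We use two published results.

\begin{enumerate}
\item[(a)] \cite{CKSTT08,RV07,V07} If $|u_0|_{H^1}\le R$, then $i\partial_tu=\Delta u-g(u)$ has a global solution with initial value $u_0$, and $\|u\|_{V(\R)}\le\Lambda_0(R)<\infty$.
\item[(b)] \cite{TV05}, \cite[Theorem 3.8]{KV13} Given $R$ and $\Lambda$, there is $\ve_1>0$ with the following property. Let $v\in C(I;H^1)$ solve $i\partial_tv=\Delta v-g(v)+e$ on $I=[t_0,t_1]$. Suppose that $\sup_I|v|_{H^1}\le R$, $\|v\|_{V(I)}\le\Lambda$ and $\|\na e\|_{L^2(I;L^{2d/(d+2)})}\le\ve_1$. Then the solution in (a) with $u(t_0)=v(t_0)$ satisfies $\|u-v\|_{V(I)}\le1$.
\end{enumerate}

\begin{lemma}\label{det}
For each $R$ there are $\ve_0,L>0$ with the following property. Let $I=[t_0,t_1]$, and let $X,Z\in C(I;H^1)\cap S^1(I)$ satisfy
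$$
X(t)=U(t-t_0)X(t_0)+i\int_{t_0}^tU(t-s)g(X)\,ds+Z(t).
$$
If $\sup_I|X|_{H^1}\le R$ and $\|Z\|_{S^1(I)}\le\ve_0$, then $\|X\|_{S^1(I)}\le L$.
\end{lemma}

\pf{Proof} Put $v=X-Z$ and $\Lambda=\Lambda_0(R)+2$, and let $\ve_0\le1$. H\"older's inequality, with the Strichartz pair $(2+\frac4d,2+\frac4d)$, gives $\|g(X)\|_{N^1}\le C\|X\|_V^{\alpha-1}\|X\|_{S^1}$. On any subinterval, therefore,
$$
\|X\|_{S^1}\le\|v\|_{S^1}+1\le C(R+1)+C\|X\|_V^{\alpha-1}\|X\|_{S^1}.
$$
By subdivision, $\|X\|_{V(I)}\le\Lambda$ implies $\|X\|_{S^1(I)}\le L$, with $L$ depending only on $R$.

Suppose that $\|X\|_{V(I)}>\Lambda$, and decrease $t_1$ until equality holds. The function $v$ solves the equation in (b) with $e=g(v)-g(X)$. With $\gamma=\min\{1,\alpha-1\}$,
$$
|\na e|\le C|v|^{\alpha-1}|\na Z|+C|Z|^\gamma(|X|+|Z|)^{\alpha-1-\gamma}|\na X| .
$$
We estimate the gradients in $L^2(I;L^p)$, and $v,X,Z$ in $L^\infty(I;L^p)$. This gives $\|\na e\|_{L^2(I;L^{p'})}\le C_R\,\ve_0^\gamma$. For small $\ve_0$, (a) and (b) yield $\|X\|_{V(I)}\le\Lambda_0(R)+1+C\ve_0<\Lambda$, a contradiction. \eop

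\noindent{\bf Step 3: global existence at the critical power.} By \eqref{bound}, it is enough to show that each event
$$
\Omega_R=\{\tau_K<T\ \text{for all }K\}\cap\{\sup\nolimits_\cI|X|_{H^1}\le R\}
$$
is null. On $\Omega_R$ we have $\cI=[0,\tau^*)$. Otherwise $X(\cI)$ would be compact, contrary to the last assertion of Theorem \ref{local}.

Fix $\delta>0$ and let
$$
\sigma_K=\inf\{t\in[\tau_K,\tau^*):[X]_{(\tau_K,t)}\ge\delta\}\wedge\tau^* .
$$
Let $Z_K$ be the process \eqref{lin} on $[0,T]$ with data $(0,-\mathbf 1_{(\tau_K,\sigma_K)}\mu X,\mathbf 1_{(\tau_K,\sigma_K)}\phi X)$. By \eqref{br} and Lemma \ref{stri}, it is continuous in $H^1$ and $\E\|Z_K\|_{S^1(0,T)}^2\le C\delta^2$. Take $\ve_0$ and $L$ from Lemma \ref{det}. By Chebyshev's inequality and Fatou's lemma, the event
$$
\Omega'=\{\|Z_K\|_{S^1(0,T)}\le\ve_0\ \text{for infinitely many }K\}
$$
has probability at least $1-C\delta^2/\ve_0^2$.

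Consider a path in $\Omega_R\cap\Omega'$ and one of these $K$. Lemma \ref{det}, applied on $[\tau_K,t]$ for $t<\sigma_K$, gives $\|X\|_{S^1(\tau_K,\sigma_K)}\le L$. Then by \eqref{br},
$$
[X]_{(\tau_K,\sigma_K)}\le\|\rho X\|_{L^2(\tau_K,\tau^*;L^2)}+C(\tau^*-\tau_K)^\kappa L .
$$
By \eqref{bound}, the right side is less than $\delta$ when $K$ is large. For such $K$ we must have $\sigma_K=\tau^*$. Hence $g(X)\in N^1(\tau_K,\tau^*)$, and the Duhamel formula shows that $X(t)$ converges in $H^1$ as $t\uparrow\tau^*$. So $X(\cI)$ is relatively compact in $L^p$, which contradicts Theorem \ref{local}. Thus $\PP(\Omega_R)\le C\delta^2/\ve_0^2$, and $\delta$ is arbitrary.

\medskip
\noindent{\bf Step 4: the remaining assertions.} We now have a unique strong solution $(X,T)$, and $X\in S^1(0,T)$ a.s. If $d\le2$, then $p_0$ can be taken arbitrarily large. This gives \eqref{class}. Theorem \ref{apriori} gives \eqref{mom}.

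Let $x_n\to x$, with solutions $X^n$ and truncated solutions $X_K^n$. On $\{\tau_K=T\}$ we have $X=X_K$ and $n_K(X_K)\le\eta$ on $[0,T]$. If in addition $\sup_t|X_K^n-X_K|_{L^p}<\eta$, then $n_K(X^n_K)<2\eta$ on $[0,T]$, and so $X^n=X_K^n$ by uniqueness. Since $\PP(\tau_K=T)\to1$, Proposition \ref{glob} shows that $X^n\to X$ in $S^1(0,T)$ in probability. \eop

\section{Proofs of Theorems \ref{nec} and \ref{noflow}}\label{s5}

For $h\ne0$ let $D_hu=(u(\cdot+h)-u)/|h|$ and $\rho_h=|D_h\phi|$. Note that \eqref{phi} and Lemmas \ref{stri} and \ref{trunc} do not use (A1).

\begin{lemma}\label{diff}
Assume (A0). Let $(X,\tau)$ be a strong solution with $\tau\le T_K$, such that $|X|_{H^1}\le R$ and $n_K(X)\le2\eta$ on $[0,\tau]$. Then
$$
\E\|X\|_{S^1(0,\tau)}^2+\sup_{h\ne0}\E\int_0^\tau\!\!\int\rho_h^2|X|^2d\xi\,dt\le CR^2 .
$$
\end{lemma}

\pf{Proof} The process $w=D_hX$ satisfies $|w|_2\le R$. It has the data
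$$
F=-i\lambda D_hg(X)-\mu(\cdot+h)w-XD_h\mu,\qquad G=\phi(\cdot+h)w+XD_h\phi .
$$
Let $b_1$, $b_2$, $b_3$ be the $L^2(\Omega)$ norms of $\|w\|_{S^0(0,\tau)}$, $\|\rho_hX\|_{L^2(0,\tau;L^2)}$ and $\|G\|_{L^2(0,\tau;L^2)}$. They are finite for fixed $h$.

We have $|D_h\mu|\le\frac12(|\phi|+|\phi(\cdot+h)|)\rho_h$, and $n_K$ is translation invariant. So \eqref{phi} and Lemma \ref{trunc} give
$$
\|F\|_{L^2(\Omega;N^0(0,\tau))}\le\epsilon(b_1+b_2),\qquad|b_3-b_2|\le\epsilon b_1 .
$$
Lemma \ref{stri} then yields $b_1\le C(R+b_2)$. On the other hand, It\^o's formula for $|w|_2^2$ in the triple $H^1\subset L^2\subset H^{-1}$ (see \cite{PR07}) gives
$$
b_3^2=\E|w(\tau)|_2^2-|w(0)|_2^2-2\E\int_0^\tau\re\langle F,w\rangle\,dt\le R^2+2\epsilon b_1(b_1+b_2).
$$
Hence $b_2^2\le2R^2+C\epsilon(R+b_2)^2$, and so $b_1+b_2\le CR$. Letting $h\to0$ along the coordinate axes bounds $\na X$ in $L^2(\Omega;S^0)$. \eop

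We shall also use the following consequence of H\"older's inequality and $H^1\subset L^p$:
\begin{equation}\label{small}
\|g(u)\|_{N^k(I)}\le C\|u\|_{L^\infty(I;H^1)}^{\alpha-1}\|u\|_{S^k(I)},\qquad k=0,1 .
\end{equation}

\pf{Proof of Theorem \ref{nec}} (i) By Lemma \ref{diff}, we need solutions whose mean density is bounded below near any given point. Fix $R\le1$ so small that $|u|_{H^1}\le R$ implies $n_1(u)\le\eta$. Put $T'=T_1\wedge T$ and $\tau=\inf\{t:|X(t)|_{H^1}\ge R\}\wedge T'$. By assumption, $\PP(\tau=T')\ge\frac12$ for all sufficiently small $x$.

For $y\in\R^d$, small $\delta>0$ and $0<\ell^2\le T'\wedge1$, take
$$
x(\xi)=\delta\ell^{1-d/2}e^{-|\xi-y|^2/\ell^2}.
$$
Then $|x|_2\le C\delta\ell$ and $|x|_{H^1}\le C\delta$. Let $I=[0,\ell^2]$. The explicit evolution of a Gaussian gives
$$
\|(U(\cdot)x)(\xi)\|_{L^2(I)}\ge c\delta\ell^{2-d/2}\qquad\text{for }\xi\in B(y,\ell).
$$
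Since $p_0>d$, the Gagliardo--Nirenberg and H\"older inequalities give, for intervals $I'\subset I$,
\begin{equation}\label{GN}
\|v\|_{L^2(I';L^\infty)}\le C\ell^{2-d/2}\big(\ell^{-1}\|v\|_{S^0(I')}\big)^{1-d/p_0}\|v\|_{S^1(I')}^{d/p_0}.
\end{equation}

Let $u$ solve \eqref{eq} with $\phi=0$ and initial value $x$. For small $\delta$, the Strichartz estimates and \eqref{small} show that $u$ exists on $I$, with
$$
\|u\|_{S^k(I)}\le C|x|_{H^k},\qquad\|u-U(\cdot)x\|_{S^k(I)}\le C\delta^{\alpha-1}|x|_{H^k}.
$$
By \eqref{GN}, $\|u-U(\cdot)x\|_{L^2(I;L^\infty)}\le C\delta^\alpha\ell^{2-d/2}$. We now fix $\delta$ so small that $\sup_I|u|_{H^1}\le R$ and $\|u(\cdot,\xi)\|_{L^2(I)}\ge c\delta\ell^{2-d/2}$ on $B(y,\ell)$.

On $I'=[0,\tau\wedge\ell^2]$, the process $X-u$ has data $(0,-i\lambda(g(X)-g(u))-\mu X,\phi X)$. By \eqref{phi} and Lemmas \ref{stri} and \ref{trunc},
$$
\|X-u\|_{L^2(\Omega;S^0(I'))}\le C\ell^{2\kappa}\|u\|_{S^0(I)}\le C\ell^{1+2\kappa}.
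$$
Lemma \ref{diff} gives $\|X-u\|_{L^2(\Omega;S^1(I'))}\le C$. Using \eqref{GN} and $\PP(I'=I)\ge\frac12$, we obtain for a.e.\ $\xi\in B(y,\ell)$
$$
\Big(\E\int_0^\tau|X(t,\xi)|^2dt\Big)^{1/2}\ge\big(c\delta-C\ell^{2\kappa(1-d/p_0)}\big)\ell^{2-d/2}.
$$
All constants are independent of $y$. Fix $\ell$ so that the right side is positive. Lemma \ref{diff} then gives $\sup_{y,h}\int_{B(y,\ell)}\rho_h^2\,d\xi<\infty$. The characterization of $H^1_{loc}$ by difference quotients yields (A1).

(ii) Here $|\phi|$ is constant, and so is $\rho_h^2=|h|^{-2}\int|e^{ih\cdot\zeta}-1|^2\pi(d\zeta)$. If $\pi$ has a finite second moment, then $\phi$ is bounded and Lipschitz with values in $\ell^2$, so (A1) holds.

Otherwise $\sup_h\rho_h=\infty$ by Fatou's lemma. Choose $K$ with $n_K(x)<\eta$, and $R>|x|_{H^1}$. Let $\tau'$ be the minimum of $\tau\wedge T_K$ and the first time at which $n_K(X)\ge\eta$ or $|X|_{H^1}\ge R$. Lemma \ref{diff} forces $\E\int_0^{\tau'}|X|_2^2dt=0$. Since $x\ne0$, continuity gives $\tau'=0$ a.s., and hence $\tau=0$ a.s. \eop

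The mechanism behind Theorem \ref{noflow} is a random analogue of Mizohata's obstruction \cite{Mi85}. Wave packets with very different velocities see almost independent noises, and some of them are strongly amplified.

\medskip
\pf{Proof of Theorem \ref{noflow}} Here $\mu=\frac12$ and $dW=\re(e^{-i\xi_1}d\mathbf b)$, where $\mathbf b=\beta_1+i\beta_2$. By their construction, solutions are measurable functionals of the driving path. We write them as $X(t,x;\mathbf b)$. Let $\psi=e^{-|\xi|^2}$, and let $Y(t;\mathbf b)$ solve the linear equation ($\lambda=0$) with $Y(0)=\psi$.

{\it Step 1: $|Y(T)|_2$ is not essentially bounded.} Suppose that $|Y(T)|_2\le L$ a.s. As $|Y|_2^2$ is a martingale, the same bound holds for all $t\le T$. For $h\in\R$, It\^o's product rule gives
$$
\E\big[Y(t)e^{h\beta_1(t)-h^2t/2}\big]=\exp\big(t(-i\Delta-\tfrac12+h\cos\xi_1)\big)\psi ,
$$
and the left side has $L^2$ norm at most $L$. Take $h=\Lambda/t$ and let $t\to0$. By the Dyson series, the right side tends to $e^{\Lambda\cos\xi_1}\psi$ in $L^2$. The norm of this function exceeds $L$ for large $\Lambda$, a contradiction.

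{\it Step 2: linearization.} Let $Y_\ve=\ve^{-1}X(\cdot,\ve\psi;\mathbf b)$. Let $\tau\le T$ be the exit time of $\ve Y_\ve$ from the ball of radius $R$ in $H^1$. Apply Lemma \ref{stri}, \eqref{phi} and \eqref{small} on successive short intervals. For small $R$ this gives $\|Y_\ve-Y\|_{L^2(\Omega;S^0(0,\tau))}\le CR^{\alpha-1}$. By Theorem \ref{main}, $\PP(\tau=T)\to1$ as $\ve\to0$. Hence $Y_\ve(T)\to Y(T)$ in $L^2(\R^d)$ in probability.

{\it Step 3: Galilean boosts.} The process $\mathbf b^n(t)=\int_0^te^{2ins}d\mathbf b(s)$ is a Brownian motion with the same law as $\mathbf b$. Let
$$
\mathcal T_n(t)v(\xi)=e^{i(n\xi_1+n^2t)}v(\xi_1+2nt,\xi_2,\dots,\xi_d).
$$
This map commutes with $g$, and $\mathcal T_n(t)U(t-s)=U(t-s)\mathcal T_n(s)$. The mild equation and uniqueness therefore give
$$
X(t,e^{in\xi_1}x;\mathbf b)=\mathcal T_n(t)X(t,x;\mathbf b^n).
$$
Fix $\delta,L>0$ and put $z_n=\delta n^{-1}e^{in\xi_1}\psi$, so that $|z_n|_{H^1}\le C\delta$. If $P_n$ denotes the projection onto frequencies of size at most $n/2$, then
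$$
|X(T,z_n;\mathbf b)|_{H^1}\ge\tfrac\delta2\,|P_nY_{\delta/n}(T;\mathbf b^n)|_2 .
$$
Consider the events
$$
\mathcal A_n=\{|Y(T;\mathbf b^n)|_2>L\},\qquad\mathcal A_n'=\{|X(T,z_n;\mathbf b)|_{H^1}>\delta L/4\}.
$$
By Step 1, $\PP(\mathcal A_n)=\varpi>0$ for all $n$. By Step 2, $\PP(\mathcal A_n\setminus\mathcal A_n')\to0$.

The pair $(\mathbf b,\mathbf b^n)$ is Gaussian, its two marginal laws do not depend on $n$, and its cross-covariances tend to $0$. Approximating indicators in $L^1$ by bounded continuous functions of finitely many times, we get $\PP(\mathcal A\cap\mathcal A_n)\to\varpi\,\PP(\mathcal A)$ for every $\mathcal A\in\sigma(\mathbf b)$. Take for $\mathcal A$ the complement of $\bigcup_n\mathcal A_n'$. Then $\PP(\mathcal A\cap\mathcal A_n)\to0$, so $\PP(\bigcup_n\mathcal A_n')=1$.

Now choose $\delta=1/k$ and $L=4k^2$. We obtain finitely many initial values of $H^1$ norm at most $C/k$ such that, with probability at least $1-2^{-k}$, one of their solutions has $|X(T)|_{H^1}>k$. List these values for $k=1,2,\dots$ and apply the Borel--Cantelli lemma. \eop

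\section{It\^o formulae for the Morawetz action and the energy}\label{s6}

\pf{Proof of Lemma \ref{mor}} The process $J_\ve u$ is an It\^o process in $H^3$, with drift $-i\Delta J_\ve u+J_\ve F$ and diffusion coefficients $J_\ve G_j$. The form $M_a$ is quadratic. Integration by parts gives $M_a'(v)(-i\Delta v)=-Q_a(v)$ for $v\in H^3$. So the formula holds for $(J_\ve u,J_\ve F,J_\ve G)$.

Almost surely, $J_\ve u\to u$ in $C(I;H^1)\cap S^1(I)$, $J_\ve F\to F$ in $N^1(I)$, and $J_\ve G\to G$ in $L^2(I;H^1)$. Hence all drift terms converge, by the duality of $S^0$ and $N^0$. The stochastic integrals converge in probability. \eop

\pf{Proof of Theorem \ref{ito}} We work on $I=[0,\tau_K]$, with $F=-i\lambda g(X)-\mu X\in N^1(I)$ and $G=\phi X\in L^2(I;H^1)$. Formula \eqref{mass} is It\^o's formula in the triple $H^1\subset L^2\subset H^{-1}$. Since $\phi_j=\mu_je_j$ with $e_j$ real,
\begin{equation}\label{real}
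\sum_j\overline{\phi_j}\na\phi_j=\na\mu\quad\text{is real.}
\end{equation}
It follows that $M_a'(X)(-\mu X)+\sum_jM_a(\phi_jX)=0$. Moreover,
$$
M_a'(X)(-i\lambda g(X))=-\lambda c_p\int\na a\cdot\na|X|^pd\xi=\lambda c_p\int\Delta a\,|X|^pd\xi .
$$
Thus \eqref{mo} follows from Lemma \ref{mor}.

For \eqref{en} we use the Strichartz norms to justify the formal computation, as Ozawa \cite{O06} did for the deterministic equation. First, $F\in L^2(I;L^2)$. Indeed, $S^1(I)\subset L^{2\alpha}(I\times\R^d)$, because $2\alpha\le\frac{2(d+2)}{d-2}$ when $d\ge3$. Also $|\mu X|_2\le C|\phi X|_{H^1}$ by (A0).

The functional $H$ is $C^2$ on $H^1$, and $H''$ is uniformly continuous on bounded sets. Apply It\^o's formula to $H(X_\ve)$, where $X_\ve=J_\ve X$. The first-order part of the drift is
$$
-\lambda\re\int i\,\na\overline{g(X_\ve)}\cdot\na X_\ve\,d\xi+\re\int\na\overline{X_\ve}\cdot\na J_\ve F\,d\xi-\lambda\re\int\overline{g(X_\ve)}\,J_\ve F\,d\xi .
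$$
Each of the three terms converges in $L^1(I)$ to the same expression without $\ve$.
\begin{itemize}
\item For the first, $\na X_\ve\to\na X$ in $L^2(I;L^p)$ and $Dg(X_\ve)\to Dg(X)$ in $C(I;L^{p/(p-2)})$.
\item For the second, we use the duality of $S^0$ and $N^0$.
\item For the third, both factors converge in $L^2(I;L^2)$.
\end{itemize}
In the limit, the part $-i\lambda g(X)$ of $F$ cancels the first term through the second, and contributes nothing to the third. What remains is
\begin{equation}\label{first}
-\re\int\na\bar X\cdot\na(\mu X)\,d\xi+\lambda\int\mu|X|^pd\xi .
\end{equation}

Since $X_\ve\to X$ in $C(I;H^1)$ and $J_\ve G\to G$ in $L^2(I;H^1)$, the stochastic integral converges in probability. For the same reason, the second-order part of the drift converges to
$$
\frac12\sum_j|\na(\phi_jX)|_2^2-\lambda\int\mu|X|^pd\xi-\lambda\frac{p-2}2\int f^2|X|^pd\xi .
$$
By \eqref{real}, we have pointwise
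$$
\frac12\sum_j|\na(\phi_jX)|^2-\re\big(\na\bar X\cdot\na(\mu X)\big)=\frac12\rho^2|X|^2 .
$$
Adding \eqref{first} to the second-order part therefore gives \eqref{en}. \eop

\section{Appendix}

\pf{Proof of Lemma \ref{stri}} The lemma is known \cite{BM14,H18}. We recall the argument, since we need the endpoint. As $U(t)$ commutes with derivatives, we may take $k=0$. The first two terms of \eqref{lin} are covered by the Strichartz estimates of Keel and Tao \cite{KT98}.

The third term is $U(t)$ applied to a continuous $L^2$-valued martingale, so Doob's inequality bounds it in $C(I;L^2)$. As an element of $\mathcal X=L^{q_0}(I;L^{p_0})$, it equals $\sum_j\int_I\mathbf 1_{\{\cdot\,\ge s\}}U(\cdot-s)G_j(s)\,d\beta_j(s)$. The space $\mathcal X$ has martingale type $2$, because $2\le p_0,q_0<\infty$. So the second moment of the $\mathcal X$ norm is at most
$$
C\,\E\int_I\sum_j\|U(\cdot-s)G_j(s)\|_{\mathcal X}^2\,ds\le C\,\E\|G\|_{L^2(I;L^2)}^2 .
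$$
\eop

\pf{Proof of Lemma \ref{weight}} If $d=1$, take $\Psi=0$. Then \eqref{w1} follows from the Sobolev inequality on unit intervals, and the other claims are trivial.

For $d\ge2$, let $\chi_0\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and put
$$
\Psi=\chi_0|\xi|^2\log\frac1{|\xi|}\quad(d=2),\qquad\Psi=\chi_0\big(|\xi|+|\xi|^b\big)\quad(d\ge3).
$$
Here $b=2-2\theta$, and $\theta\in(0,\frac12)$ is chosen below. The function $\Psi$ is smooth away from the origin. We compute its derivatives in the unit ball, in the sense of distributions. For $d=2$,
$$
\na^2\Psi\ge-3\,\mathrm{Id},\qquad\Delta\Psi=4\Gamma-4,\qquad-\Delta^2\Psi=8\pi\delta_0 .
$$
For $d\ge3$, we have $\na^2\Psi\ge c|\xi|^{-2\theta}\mathrm{Id}$, $c\Gamma\le\Delta\Psi\le C\Gamma$, and
$$
-\Delta^2\Psi=-\Delta^2|\xi|+b(2-b)(b+d-2)(b+d-4)|\xi|^{-2-2\theta}.
$$
The last coefficient is positive. Moreover $-\Delta^2|\xi|$ equals $8\pi\delta_0$ if $d=3$, and $(d-1)(d-3)|\xi|^{-3}$ if $d\ge4$.

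Convolving with $\nu$, we obtain $|\na a|\le CL$, the bound \eqref{w2}, the bound $\Delta a\le C\,\Gamma*\nu+CL$, and
\begin{equation}\label{Q}
Q_a(u)\ge c\int\nu(y)\big(\mathcal D_y(u)+\mathcal K_y(u)\big)dy-CL|u|_{H^1}^2 .
\end{equation}
Here $\mathcal D_y(u)=|u(y)|^2$ if $d=2,3$, and $\mathcal D_y(u)=\int_{B(y,1)}|\xi-y|^{-3}|u|^2d\xi$ if $d\ge4$. Further, $\mathcal K_y=0$ if $d=2$, and
$$
\mathcal K_y(u)=\int_{B(y,1)}|\xi-y|^{-2\theta}\Big(|\na u|^2+\frac{|u|^2}{|\xi-y|^2}\Big)d\xi\qquad\text{if }d\ge3 .
$$

For $d=2,3$, \eqref{Q} contains \eqref{w1}. For $d\ge4$ we use Hedberg's method \cite{He72}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For a.e.\ $y$ and all $\ell\le1$, comparing $u(y)$ with its mean over $B(y,\ell)$ gives
$$
\ell^{-2}|u(y)|^2\le C\big(\mathcal M|\na u|\big)^2(y)+C\ell^{1-d}\mathcal D_y(u).
$$
Where $\nu(y)\ge1$, choose $\ell=\nu(y)^{-1/(d-1)}$. Then for a.e.\ $y$,
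$$
\nu(y)^{2/r}|u(y)|^2\le|u(y)|^2+C\big(\mathcal M|\na u|\big)^2(y)+C\nu(y)\mathcal D_y(u).
$$
Integrating, and using \eqref{Q} and the boundedness of $\mathcal M$ on $L^2$, proves \eqref{w1}.

Finally, let $\alpha<1+\frac4d$. We claim that for some $m\ge2$ and every $\delta>0$,
\begin{equation}\label{foc}
\int\Gamma(\xi-y)|u|^pd\xi\le\delta\,\mathcal K_y(u)+|u|_{H^1(B(y,1))}^2+C_\delta|u|_{L^2(B(y,1))}^m .
\end{equation}
Integrating this against $\nu(y)\,dy$, with $\delta$ small, and using \eqref{Q} gives \eqref{w3}. To prove \eqref{foc}, take $y=0$ and write $B=B(0,1)$.

If $d=2$, then $\Gamma$ lies in every $L^s$ with $s<\infty$. For $\tilde p>p$, the left side of \eqref{foc} is therefore at most
$$
C|u|_{L^{\tilde p}(B)}^p\le C|u|_{H^1(B)}^\gamma|u|_{L^2(B)}^{p-\gamma},\qquad\gamma=p-2p/\tilde p .
$$
Since $p<4$, we have $\gamma<2$ for $\tilde p$ close to $p$. Young's inequality gives \eqref{foc}.

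If $d\ge3$, let $\gamma=d(p-2)/2<2$ and $\gamma'=1-\gamma/2$. Since $\frac12\gamma+\frac32\gamma'>1$, we can fix $\theta<\frac12$ with $\theta\gamma+(1+\theta)\gamma'\ge1$. Put $v=|\xi|^{-\theta}u$. On $B$ we have
$$
|\xi|^{-1}|u|^p\le|v|^\gamma\,(|v|/|\xi|)^{\gamma'}\,|u|^{p-\gamma-\gamma'} .
$$
By the Sobolev inequality, the norms of $v$ in $L^{2d/(d-2)}(B)$ and of $v/|\xi|$ in $L^2(B)$ are at most $C\mathcal K_0(u)^{1/2}$. So H\"older's inequality bounds the left side of \eqref{foc} by $C\mathcal K_0(u)^{(\gamma+\gamma')/2}|u|_{L^2(B)}^{p-\gamma-\gamma'}$. Since $\gamma+\gamma'<2<p$, Young's inequality gives \eqref{foc}. \eop

\pf{Proof of Lemma \ref{cap}} We have $f\le|\phi|$ and $|\na f|\le\rho$, so the $H^1$ norms of $f$ on unit balls are uniformly bounded. If $d=1$ or $d\ge4$, then $f$ is bounded and we take $\nu_f=0$.

Let $d=2,3$, and tile $\R^d$ by closed cubes $\mathsf q$ of diameter $\frac12$. Fix one of them. Let $v$ minimize $\int(|\na v|^2+v^2)\,d\xi$ among the real functions in $H^1$ with $v\ge f$ a.e.\ on $\mathsf q$. Then $v\ge0$, and $|v|_{H^1}\le C$ uniformly in $\mathsf q$. By minimality, $(1-\Delta)v$ is a nonnegative distribution supported in $\mathsf q$. For $v_\ve=J_\ve v$,
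$$
(1-\Delta)(v_\ve^2)\le2v_\ve(1-\Delta)v_\ve=:\nu^\ve,\qquad\nu^\ve\ge0,\qquad\int\nu^\ve d\xi\le C .
$$
Hence $v_\ve^2\le\mathcal G*\nu^\ve$, where $\mathcal G\ge0$ is the kernel of $(1-\Delta)^{-1}$. Along a subsequence, $\nu^\ve$ converges weakly to a measure $\nu_{\mathsf q}$ supported in $\mathsf q$, of mass at most $C$. In the limit, $v^2\le\mathcal G*\nu_{\mathsf q}$ a.e. Since $\mathcal G\le C\Gamma$ on $B(0,\frac12)$, we get $f^2\le C\,\Gamma*\nu_{\mathsf q}$ a.e.\ on $\mathsf q$. Take $\nu_f=C\sum_{\mathsf q}\nu_{\mathsf q}$. \eop

\end{document}
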